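\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathcal{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}

\begin{document}

\title[Hadamard matrices of propriety three]{Higher-dimensional Hadamard matrices of propriety three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An $n$-dimensional matrix with entries $\pm1$ has propriety~$3$ if all of its
$3$-dimensional layers are Hadamard. We prove that in every dimension such
matrices exist for all sufficiently large even orders. The order must be
allowed to grow with the dimension: an example of order $v$ and dimension $v^4$
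contains an ordinary Hadamard matrix, and for $v\equiv 2\pmod 4$, $v>2$, the
dimension is $O(v^2)$. Similarly, symmetric designs of a fixed propriety exist
in all dimensions only if the corresponding cubes of symmetric designs do.
\end{abstract}

\maketitle

\section{Introduction}

In the 1970s, Paul Shlichta~\cite{PS79} extended Hadamard matrices to higher
dimensions and graded them by \emph{propriety}. A matrix has propriety~$d$ if
its parallel $(d-1)$-dimensional layers are orthogonal. Most later work
concerns the two ends of this scale. At the strong end $d=2$ are the
\emph{proper} matrices. By Yang's product construction~\cite{YY86}, their
existence problem is the Hadamard conjecture. De~Launey~\cite{dL90} carried
the notion over to other designs, and Kr\v{c}adinac, Pav\v{c}evi\'{c}, and
Tabak~\cite{KPT25} studied the case of symmetric designs, where no product
construction is known. At the weak end $d=n\ge3$, orders $v\equiv 2\pmod 4$
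become possible. Published examples have orders $2\cdot 3^k$~\cite{YNX10},
$q+1$ for odd prime powers~$q$~\cite{KPT23}, the orders of conference
matrices~\cite{BS26a}, and~$22$~\cite{BS26b}.

In this paper we ask how much propriety is available without the Hadamard
conjecture. The decisive case is $d=3$, the strongest condition short of
being proper. We are not aware of any earlier example of propriety~$3$ with
$n\ge 4$ and $v\equiv 2\pmod 4$, $v>2$. The usual way of raising the dimension
substitutes a sum of two coordinates for one~\cite[Theorem~6.1.5]{YNX10}, and
this does not preserve propriety.

The answer depends on whether the dimension or the order is fixed. Our main
result, Theorem~\ref{main}, states that \emph{in every dimension, Hadamard
matrices of propriety~$3$ exist for all sufficiently large even orders}. Odd
orders $v>1$ are impossible, so for every $n$ and every $d\ge 3$ this
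determines the spectrum of orders up to finitely many exceptions. For a fixed
order the opposite happens. By Corollary~\ref{equiv}, \emph{matrices of
order~$v$ and a fixed propriety exist in all dimensions if and only if there is
an ordinary Hadamard matrix of order~$v$}. In particular, Yang's construction
has no analogue that starts from $3$-dimensional Hadamard matrices.

The paper is arranged as follows. Section~\ref{sec2} contains the
definitions. In Section~\ref{sec3} we bound the dimension in terms of the
order. The same argument shows that relaxing the propriety of cubes of
symmetric designs gives no new parameters that occur in all dimensions. It does
not decide whether cubes exist for particular parameters such as $(25,9,3)$, a
case singled out in~\cite{KPT25}.

In Section~\ref{sec4} the main result is derived from Theorem~\ref{corr}.
This theorem says that the correlations of a family of binary arrays can be
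prescribed exactly along many lines, subject to a congruence and a size bound.
Its proof follows the absorbing strategy familiar from the existence of
designs~\cite{PK14}. In Section~\ref{sec5} we use Golay pairs to build a
structure that can cancel any small error. In Section~\ref{sec6} we fill in
the remaining entries so that the error is small. We do not compute the order
from which existence is guaranteed.

\section{Definitions}\label{sec2}

An \emph{$n$-dimensional matrix of order $v$} is a function on $V^n$, where
$|V|=v$. A \emph{$k$-layer} is a restriction obtained by fixing $n-k$
coordinates, and $2$-layers are called \emph{slices}. Two layers are
\emph{parallel} if the same coordinates are fixed and the fixed values differ
in exactly one of them.

\begin{definition}
Let $2\le d\le n$. An $n$-dimensional matrix with entries $\pm1$ is a
\emph{Hadamard matrix of propriety~$d$} if any two parallel $(d-1)$-layers are
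orthogonal.
\end{definition}

Equivalently, every $d$-layer is a $d$-dimensional Hadamard matrix.
Propriety~$d$ implies every larger propriety, and it forces an order $v>1$ to
be even.

In the same way, a matrix with entries $0$ and $1$ is a \emph{symmetric
$(v,k,\lambda)$ design of propriety~$d$}~\cite{BKRS25} if every $(d-1)$-layer
contains $k$ ones and parallel $(d-1)$-layers have scalar product~$\lambda$.
For $d=2$ these are the \emph{cubes of symmetric designs} of~\cite{KPT25},
which form the set $\C^n(v,k,\lambda)$.

The \emph{correlation} of finitely supported real functions on an abelian
group is
$$(f\star f')(x)=\sum_g f(g+x)f'(g).$$
We write $\delta$ for the indicator function of~$0$. The following lemma is
Golay's doubling construction~\cite{MG61}.

\begin{lemma}\label{golay}
Let $e\ge 1$ and let $w\ge1$ be a power of two. There are functions
$P,P':\Z^e\to\{0,\pm1\}$ such that $P\star P+P'\star P'=w\delta$. Their supports
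are products of intervals, lie in $[0,2w^{1/e})^e$, and have total size~$w$.
\end{lemma}

\begin{proof}
For $w=1$ take $(\delta,0)$ and for $w=2$ take $(\delta,\delta)$. To double
$w\ge2$, let $P''$ be $P'$ translated by a shortest side of the common
support, and take $(P+P'',P-P'')$.
\end{proof}

We call $(P,P')$ a \emph{Golay pair of weight~$w$}.

\section{Large dimensions}\label{sec3}

The next lemma is a spectral argument of the kind used for the
Bierbrauer--Friedman bound on orthogonal arrays~\cite{JB95, JF92}. For
$g:V^N\to\R$, let $\|g\|^2$ be the mean of $g^2$, and let $\pi_jg$ be
obtained by averaging $g$ over the $j$-th coordinate.

\begin{lemma}\label{spectral}
If $g$ has sum zero on every $(d-1)$-layer, then
$\sum_{j=1}^N\|\pi_jg\|^2\le(d-2)\|g\|^2$.
\end{lemma}

\begin{proof}
The $\pi_j$ are commuting orthogonal projections. Hence $g$ is an orthogonal
sum of functions $g_S$, $S\subseteq\{1,\ldots,N\}$, such that $\pi_jg_S=g_S$
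for $j\in S$ and $\pi_jg_S=0$ otherwise. Any product of $d-1$ distinct
projections annihilates~$g$, so $g_S=0$ for $|S|\ge d-1$. The sum in question
equals $\sum_S|S|\,\|g_S\|^2$.
\end{proof}

\begin{theorem}\label{bound}
Let $H$ be an $n$-dimensional Hadamard matrix of order $v>2$ and
propriety~$d$. If no slice of $H$ is a Hadamard matrix, then
$n-1\le(d-2)v^3(v-1)/8$. If $v\equiv2\pmod4$, then
$$n-1\le(d-2)\,\frac{v^2(v-1)}{2(v-2)}.$$
\end{theorem}

\begin{proof}
For distinct $a,b\in V$, Lemma~\ref{spectral} applies to the function
$g_{ab}(x)=H(a,x)H(b,x)$ on $V^{n-1}$. The values of $v\,\pi_jg_{ab}$ are
scalar products of rows $a$ and~$b$ in slices of~$H$, so they are even
integers. Suppose that every slice has at least $B$ pairs of non-orthogonal
rows. Summing over all pairs $\{a,b\}$ gives
$$(n-1)\,\frac{4B}{v^2}\le(d-2)\binom v2.$$
The first claim is the case $B=1$. If $v\equiv2\pmod4$, two rows with the same
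product of entries have scalar product $2$ modulo~$4$. We may then take
$B=2\binom{v/2}{2}=v(v-2)/4$.
\end{proof}

For example, $3$-dimensional Hadamard matrices of order~$6$ exist, but
propriety~$3$ is impossible for this order in dimensions above~$23$. On the
other hand, an ordinary Hadamard matrix $h$ gives the proper matrices
$\prod_{i<j}h(x_i,x_j)$ of all dimensions~\cite{YY86}. This proves the
following corollary.

\begin{corollary}\label{equiv}
For $v>2$ and $d\ge3$ the following are equivalent.
\begin{enumerate}
\item There is an ordinary Hadamard matrix of order~$v$.
\item Hadamard matrices of order $v$ and propriety $d$ exist in all dimensions
$n\ge d$.
\item Such a matrix exists in dimension $(d-2)v^4$.
\end{enumerate}
\end{corollary}

Here is the corresponding statement for symmetric designs.

\begin{theorem}
Let $d\ge3$ and let $k$, $\lambda$ be rational numbers. Symmetric
$(v,kv^{d-2},\lambda v^{d-2})$ designs of propriety~$d$ exist in all dimensions
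$N\ge d$ if and only if $\C^n(v,k,\lambda)\neq\emptyset$ for all $n\ge2$.
\end{theorem}

\begin{proof}
A cube in $\C^N(v,k,\lambda)$ is such a design. Conversely, let $C$ be such a
design of dimension~$N$. For $a,b\in V$ put $\mu=k$ if $a=b$ and $\mu=\lambda$
otherwise. The function $C(a,x)C(b,x)-\mu/v$ is bounded by~$1$ in absolute
value and satisfies the hypothesis of Lemma~\ref{spectral}. The same holds with
any other coordinate in place of the first. Hence, in a uniformly random
slice, the scalar product of rows $a$ and $b$ has mean square deviation at most
$v^2(d-2)/(N-1)$ from~$\mu$. A nonzero deviation is at least $v^{2-d}$, so the
proportion of slices with any deviation tends to zero as $N\to\infty$. The
number of slices in an $n$-layer does not depend on~$N$. For large~$N$, a
random $n$-layer therefore belongs to $\C^n(v,k,\lambda)$ with positive
probability.
\end{proof}

\section{Large orders}\label{sec4}

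From now on the propriety is~$3$, and $d$ denotes a group element. Let $M$ be
odd, $R=\Z_M^r$, $m=M^r$, and $G=R\times R$. Let $n\ge3$ and let
$\omega_1,\ldots,\omega_n$ be integer $r\times r$ matrices such that all
determinants $\Delta_{ij}=\det(\omega_i-\omega_j)$, $i\ne j$, are coprime
to~$M$. Put
$$G_i=\{(u,\omega_iu)\mid u\in R\},\qquad \Lambda=G_1\cup\cdots\cup G_n.$$
Then $G=G_i\oplus G_j$ for $i\neq j$. A triple $(\alpha,\beta,d)$ with
$1\le\alpha,\beta\le K$ and $d\in\Lambda$ is \emph{trivial} if $\alpha=\beta$
and $d=0$.

\begin{theorem}\label{corr}
For every $r$ there are $\varepsilon>0$ and $M_0$ with the following property.
Suppose that $M\ge M_0$ and that $n$, $K$, and the absolute values of the
entries of all $\omega_i$ are at most $M^\varepsilon$. For all nontrivial
triples, let integers $\theta(\alpha,\beta,d)=\theta(\beta,\alpha,-d)$ be given,
congruent to $1$ modulo~$4$ and of absolute value at most~$\sqrt m$. Then there
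are $f_1,\ldots,f_K:G\to\{\pm1\}$ such that
$$(f_\beta\star f_\alpha)(d)=\theta(\alpha,\beta,d)$$
for all nontrivial triples.
\end{theorem}

The proof occupies Sections~\ref{sec5} and~\ref{sec6}. The next proposition
uses these functions in the role that perfect binary arrays have
in~\cite[Theorem~3.2.2]{YNX10}. They are combined with disjointly supported
complementary sequences, as in~\cite{CW72}.

\begin{proposition}\label{assembly}
Let $s\ge1$ and $N=2\lfloor\log_2s\rfloor+2$. If $2n+1\le\sqrt m$ and the
conclusion of Theorem~\ref{corr} holds for $K=N(n+1)$, then there is an
$n$-dimensional Hadamard matrix of order $2sm$ and propriety~$3$.
\end{proposition}

\begin{proof}
Write $s$ as a sum of distinct powers of two and take a one-dimensional Golay
pair of each of these weights. Place their members on disjoint intervals
of~$\Z_s$ and add zero functions if necessary. We get
$t_1,\ldots,t_N:\Z_s\to\{0,\pm1\}$ whose supports partition~$\Z_s$, with
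$\sum_jt_j\star t_j=s\delta$.

The numbers $\sigma(k)=(-1)^k(2k+1)$ are congruent to $1$ modulo~$4$ and satisfy
\begin{equation}\label{rec}
\sigma(k)+2\sigma(k+1)+\sigma(k+2)=0.
\end{equation}
Choose functions $f_{j,k}:G\to\{\pm1\}$, $1\le j\le N$, $0\le k\le n$, such that
$(f_{j,k}\star f_{j',k'})(d)=\sigma(\min(k,k'))$ for all nontrivial triples.
Let $V=\{0,1\}\times\Z_s\times R$. For $x_i=(a_i,y_i,u_i)\in V$ define
$$H(x_1,\ldots,x_n)=\sum_{j=1}^Nt_j(y_1+\cdots+y_n)\,
f_{j,\,a_1+\cdots+a_n}\Big(\sum_{i=1}^n(u_i,\omega_iu_i)\Big),$$
where the $a_i$ are added as integers. Exactly one term is nonzero, so the
entries are~$\pm1$.

Take two parallel slices whose $i$-th coordinates are
$(a,y,u)\neq(a',y',u')$, and put $d=(u-u',\omega_i(u-u'))$. Let $k$ be the sum
of the first components of the other fixed coordinates. As the last components
of the two free coordinates vary, the argument of $f$ runs once through~$G$.
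The scalar product of the slices is therefore
$$s\sum_{j,j'}(t_j\star t_{j'})(y-y')\sum_{e=0}^2\binom2e
(f_{j,\,k+a+e}\star f_{j',\,k+a'+e})(d).$$
By~\eqref{rec} the inner sum vanishes unless $j=j'$, $a=a'$, and $u=u'$, in
which case it is $4m^2$. If $a=a'$ and $u=u'$, then $y\ne y'$ and
$\sum_j(t_j\star t_j)(y-y')=0$.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge3$ there is a number $v_0(n)$ such that $n$-dimensional Hadamard
matrices of propriety~$3$ exist for all even orders $v\ge v_0(n)$.
\end{theorem}

\begin{proof}
Let $v=2^tq$ be large, with $q$ odd. Seberry's theorem~\cite{JS76} gives an
ordinary Hadamard matrix of order $v$ whenever $2^t\ge4q^2$. By
Corollary~\ref{equiv} we may thus assume $q\ge v^{1/4}$.

Let $q_1$ be the largest divisor of $q$ whose prime factors all exceed~$n$. If
$q_1\ge v^{1/8}$, take $r=1$, $M=q_1$, and $\omega_i=i$. Otherwise $q$ is
divisible by a power $p^e\ge v^{1/(8n)}$ of an odd prime $p\le n$. In that case
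let $r$ be minimal with $3^r\ge n$, and put $M=p^{\lfloor e/r\rfloor}$.
Represent the field of order $p^r$ by $r\times r$ matrices over~$\Z_p$, and let
the $\omega_i$ be $n$ distinct such matrices, with entries in
$\{0,\ldots,p-1\}$.

In both cases $v=2sm$ for an integer~$s$, and $M$ is at least a positive power
of~$v$ with exponent depending only on~$n$. Since $K=O(n\log v)$,
Theorem~\ref{corr} and Proposition~\ref{assembly} apply for large~$v$.
\end{proof}

Taking $r=s=1$, $M=p$, and $\omega_i=i$, and using Theorem~\ref{bound}, we also
get polynomial bounds on both sides.

\begin{corollary}
There is a constant $\gamma>0$ such that, for $v=2p$ with $p$ a sufficiently
large prime, the largest dimension of a Hadamard matrix of order~$v$ and
propriety~$3$ lies between $v^\gamma$ and~$v^2$.
\end{corollary}

\section{The absorber}\label{sec5}

Fix $r$. If Theorem~\ref{corr} were false, it would fail along a sequence with
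$M\to\infty$ in which $n$, $K$, and the entries of the $\omega_i$ are bounded by
$M^{o(1)}$. We therefore work along such a sequence and take $M$ large. We write
$X\lesssim Y$ for $|X|\le M^{o(1)}Y$, uniformly in all indices.

The elements of $\Omega=G\times\{1,\ldots,K\}$ are \emph{cells}, and $g$ is the
\emph{position} of $(g,\alpha)$. The cosets of $G_k$ are the \emph{lines} of
direction~$k$. A line \emph{meets} a set of cells if it contains one of their
positions. Two distinct cells form an \emph{edge} if their positions lie on a
common line. The orbits of edges under translation by $G$ are \emph{classes}.
As $|G|$ is odd, a class $c$ consists of $m^2$ edges
$\{(g,\alpha),(g+d,\beta)\}$, $g\in G$. We fix such a description and call
$d_c=d$ the \emph{shift} of~$c$. There are $\lesssim m$ classes, and
$\lesssim1$ of them have any given shift. A cell lies on at most two edges of a
class.

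For $f:\Omega\to\Z$, let $Q(f)$ be the vector with components
$$Q_c(f)=\sum_{xy\in c}f(x)f(y).$$
We have to solve $Q(f)=\theta$ with $f:\Omega\to\{\pm1\}$.

Put $\ell_k(u,u')=u'-\omega_ku$. The fibres of $\ell_k:G\to R$ are the lines of
direction~$k$. For $i\ne j$ the map $(\ell_i,\ell_j)$ identifies $G$ with
$\Z_M^{2r}$; we speak of \emph{$(i,j)$-coordinates}. A \emph{box of side~$b$}
is a translate of $\{0,\ldots,b-1\}^{2r}$ in some such coordinates. By Cramer's
rule,
\begin{equation}\label{cramer}
\Delta_{ij}\ell_k=B\ell_i+B'\ell_j
\end{equation}
for integer matrices $B$, $B'$ with entries $\lesssim1$. Multiplication by
$\Delta_{ij}$ is a bijection of~$R$. Hence, for boxes $X$, $X'$ of side~$b$,
possibly in different coordinates, and for any integer~$L$,
\begin{equation}\label{fewlines}
|\ell_k(LX-LX')|\lesssim b^r.
\end{equation}

Call $z\in R$ \emph{small} if some $\Delta_{ij}z$ has a representative in
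$[-M^{0.95},M^{0.95}]^r$. By~\eqref{cramer}, $\ell_k(g)$ is small whenever $g$
has $(i,j)$-coordinates $\lesssim M^{0.9}$. There are $\lesssim m^{0.95}$ small
elements, and multiplication by a positive integer $a$ has a kernel of size at
most $a^r$ on~$R$. With $A=10n^2$, we can therefore fix $\tau\in G$ such that
\begin{equation}\label{tau}
\ell_k(a\tau)\text{ is not small for } 1\le k\le n \text{ and } 1\le|a|\le2A.
\end{equation}
Two sets of cells $C$, $C'$ are in \emph{conflict} if some line meets both $C$
and $C'+a\tau$ for some $|a|\le A$.

\begin{proposition}\label{absorber}
There is a family of sets $C\subseteq\Omega$, called \emph{pieces}, with the
following properties.
\begin{enumerate}
\item[(a)] Distinct pieces are not in conflict, and together they meet
$\lesssim m^{0.985}$ lines.
\item[(b)] The positions of each piece lie in two boxes of side
$\lesssim M^{0.9}$, taken in the same coordinates.
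\item[(c)] Let $e$ be an integer vector with $e\equiv\sum_CQ(1_C)\pmod2$.
Suppose that $|e_c|\le m^{0.51}$ if $d_c\ne0$, and $|e_c|\le m^{1.7}$ if
$d_c=0$. Then $e=\sum_CQ(h_C)$ for some functions $h_C:\Omega\to\{0,\pm1\}$
with support~$C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We correct the classes in three levels. The first two levels create large
errors, but only on the few classes that belong to later levels. Put $L_0=M/2$
and define $L_t$, $E_t$, $W_t$, and $N_t$ by Table~\ref{levels}, with $L_t$
rounded up to an integer. The last three rows hold up to constant factors.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lccc}
\hline
Level $t$ & $1$ & $2$ & $3$\\
\hline
\rule{0mm}{5mm}$L_t$ & $M^{0.27}$ & $M^{0.05}$ & $1$\\
$E_t$ & $m^{0.51}$ & $m^{1.52}$ & $m^{1.8}$\\
$W_t=E_t^{1/(2r)}$ & $M^{0.255}$ & $M^{0.76}$ & $M^{0.9}$\\
$N_t=(L_{t-1}/L_t^2)^r$ & $m^{0.46}$ & $m^{0.17}$ & $m^{0.05}$\\
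$L_t^2+L_tW_t$ & $M^{0.54}$ & $M^{0.81}$ & $M^{0.9}$\\
$N_t(L_tW_t)^r$ & $m^{0.985}$ & $m^{0.98}$ & $m^{0.95}$\\
\hline
\end{tabular}
\vskip 2mm
\caption{Parameters of the three levels.}\label{levels}
\end{center}
\end{table}

For $t=0,1,2$, let $S_t$ be the set of all $d$ such that, for some $i\ne j$, we
have $d\in G_i$ and $\ell_j(d)$ has a representative $z\in(-L_t,L_t)^r$. Then
$\Lambda=S_0\supseteq S_1\supseteq S_2\ni0$. A class has \emph{level} $1$, $2$,
or~$3$ according as its shift lies in $S_0\setminus S_1$, $S_1\setminus S_2$,
or~$S_2$. There are $\lesssim L_{t-1}^r$ classes of level~$t$.

\smallskip
\emph{Frames.} Fix a level $t$ and put $L=L_t$, $I=\{0,\ldots,L-1\}^r$. Given
$i\ne j$, indices $\alpha,\beta$, and $q\in\Z^r$, the associated \emph{frame}
consists of the following cells, written in $(i,j)$-coordinates:
\begin{align*}
&\text{the \emph{switches} } ((y,-u),\alpha), && y,u\in I,\\
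&\text{the \emph{anchors} } ((y,L^2q+Ly),\beta), && y\in I.
\end{align*}
The cells with a given $y$ form a \emph{row}. A switch and the anchor of its
row differ by the element $d\in G_i$ with $\ell_j(d)$ represented by
$z=L^2q+Ly+u$. We use all $q$ needed to obtain every
$z\in(-L_{t-1},L_{t-1})^r$.

We list each frame $200$ times for every prime $p\le(\log M)^2$ and every power
of two $w\le E_t$. This gives $\lesssim N_t$ frames of level~$t$. For each class
$c$ of level~$t$ fix $i$, $j$, and $z$ as in the definition of~$S_{t-1}$. Also
fix a prime $p\le(\log M)^2$, which does not divide the vector $z$ if $z\ne0$.
This is possible because a nonzero coordinate of $z$ has at most $\log_2M$
prime factors. For each weight $w$ we now have $200$ switch--anchor edges of
class $c$ with these data, one in each copy of the frame. We call them the
\emph{candidates} for $(c,w)$.

\smallskip
\emph{Placement.} For a frame with data $p$ and $w$, take a Golay pair of
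weight $w$ on $\Z^{2r}$. Dilate its supports by $pL$ and regard it as a pair
$(P,P')$ on $G$, using $(i,j)$-coordinates. Replacing every cell $x$ of the frame
by the \emph{atom} $x+\operatorname{supp}P$ gives a set that we call a
\emph{full piece}. A second full piece is obtained from~$P'$. A full piece lies
in two boxes of side $\lesssim L_t^2+L_tW_t$, one for the switches and one for
the anchors. A frame meets $\lesssim L_t^r$ lines, and an atom lies in a
translate of $L_tX$ for a box $X$ of side $\lesssim W_t$. By~\eqref{fewlines},
all full pieces together meet $\lesssim m^{0.985}$ lines.

Translate the full pieces one after another by independent uniformly random
elements of~$G$. Treat level~$3$ first and level~$1$ last, and place the two
full pieces of a frame consecutively. An atom is \emph{spoiled} if it is in
conflict with an earlier full piece. Given the earlier choices, an atom $Y$ is
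in conflict with a full piece $C$ with probability at most
$$(2A+1)\sum_k|\ell_k(C-Y)|/m.$$
If $C$ has level~$t$, then $|\ell_k(C-Y)|\lesssim(L_tW_t)^r$. When $Y$ also has
level~$t$, this follows by applying~\eqref{fewlines} to $Y$ and one atom of $C$
for each line meeting the frame. When $Y$ has a lower level, then $t\ge2$ and
we apply~\eqref{fewlines} to boxes of side $\lesssim L_tW_t$ covering $C$
and~$Y$. By Table~\ref{levels}, an atom is spoiled with conditional probability
$\lesssim m^{-0.015}$.

A candidate involves at most four atoms. Hence the probability that all $200$
candidates for $(c,w)$ have a spoiled atom is at most $m^{-2}$. There are
$\lesssim m$ pairs $(c,w)$, so we can fix a placement and select, for every
pair, one candidate without spoiled atoms. Delete from the frames all cells that
are not on a selected candidate. The \emph{pieces} are the unions of the
remaining atoms in each full piece. Properties (a) and~(b) hold.

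\smallskip
\emph{Signs.} The atoms of a piece are disjoint. Indeed, their diameters are
$o(M)$. Atoms in different rows are separated by the first $r$ coordinates
modulo~$L$, and switches in the same row by the last~$r$. If the atoms of a
switch and its anchor intersected, then $\alpha=\beta$ and $pL$ would
divide~$z$. But $\alpha=\beta$ implies $z\ne0$, and then $p$ does not
divide~$z$.

Thus any assignment $\varphi$ of signs to the remaining cells of a frame
induces signs on its two pieces, by convolution with $P$ and~$P'$. Since
$P\star P+P'\star P'=w\delta$, these two pieces contribute exactly
$wQ(\varphi)$ to $\sum_CQ(h_C)$.

An edge of a frame that is not a selected candidate joins two switches in one
row, or two cells in different rows. In the first case its shift $d$ lies in
$G_i$ and $\ell_j(d)\in(-L,L)^r$. In the second case $d\in G_k$ for some $k\ne i$
and $\ell_i(d)\in(-L,L)^r$. So at levels $t=1,2$ such edges have shifts in~$S_t$
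and belong to classes of a later level. At level~$3$ there are no such edges.
Altogether the frames of level~$t$ contribute $\lesssim E_tL_{t-1}^r$ to any
one class. This is $m^{1.51}$ for $t=1$ and $m^{1.79}$ for $t=2$.

Give all anchors the sign $+1$, and set the switches in the order $t=1,2,3$. A
class $c$ of level~$t$ receives a known contribution from earlier levels and
none from later levels. Its own level contributes $\sum_w\pm w$, with one free
sign for each power of two $w\le E_t$. This sum takes every odd value of
absolute value at most~$E_t$. The value needed to reach $e_c$ is odd by the
congruence in~(c), and it is in this range by the preceding estimates. This
proves~(c).
\end{proof}

\section{The background}\label{sec6}

We pair each piece with a translate carrying the opposite signs. The other
cells will be filled so that their interactions with the two copies cancel.

For each piece $C$ there is an $a\in\{1,\ldots,2n+1\}$ such that no line meets
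both $C$ and $C+a\tau$. To see this, let $X$, $X'$ be the boxes in
Proposition~\ref{absorber}(b). By~\eqref{tau}, $\ell_k(a\tau)$ never lies in
$\ell_k(X-X)$ or $\ell_k(X'-X')$. It lies in each of $\ell_k(X-X')$ and
$\ell_k(X'-X)$ for at most one~$a$. So at most $2n$ values are excluded. Fix
a remaining one, put $\tau_C=a\tau$, and let $J$ be the union of all sets $C$
and $C+\tau_C$. No line meets two of these sets.

Let $U$ be the union of all lines that meet a piece. Link the cells $(g,\alpha)$
and $(g+\tau,\alpha)$ whenever one of $g,g-\tau,\ldots,g-2n\tau$ lies in~$U$.
The connected components are called \emph{chains}, and a cell is \emph{free} if
it is a chain by itself. Only $\lesssim m^{1.985}$ cells are not free, and these
include the cells of~$J$.

Among $A$ consecutive points $g,g+\tau,\ldots$, at most two lie on lines of a
given direction that meet a piece. This follows from the absence of conflicts
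and from~\eqref{tau}. Hence at most $2n$ of these points lie in~$U$, and a
chain has at most $2n(2n+1)+1\le A$ cells. By~\eqref{tau}, no edge lies within
a chain.

A \emph{background} is a function $f:\Omega\to\{0,\pm1\}$ that vanishes exactly
on $J$ and is constant on the part of each chain outside~$J$.

\begin{lemma}\label{twin}
Let $f$ be a background, let $h_C:\Omega\to\{0,\pm1\}$ have support~$C$, and let
$h'_C$ be its translate by~$\tau_C$. Then $F=f+\sum_C(h_C-h'_C)$ has values
$\pm1$, and
$$Q(F)=Q(f)+2\sum_CQ(h_C).$$
\end{lemma}

\begin{proof}
The sets $C$ and $C+\tau_C$ are disjoint and no edge joins two of them. Let $xy$
be an edge with $x\in C$. Then $y$ and $y+\tau_C$ lie in the same chain.
Moreover, $y\in J$ if and only if $y\in C$, if and only if $y+\tau_C\in J$. Thus
$f(y)=f(y+\tau_C)$, and the cross terms of $f$ with $h_C$ and $-h'_C$ cancel.
\end{proof}

For a random background the numbers $Q_c(f)$ have size about~$m$, which is too
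large for Proposition~\ref{absorber}. We shall reduce them by changing the signs
of some free cells. First we need a moment estimate.

Let $f$ be the background obtained by giving the chains independent uniformly
random signs. A \emph{strand with shift~$d\in G$} is a set $E$ of pairs
$((g,\alpha),(g+d,\beta))$, with $\alpha$ and $\beta$ fixed, such that the two
cells of each pair lie outside $J$ and in different chains. Its \emph{sum} is
$X_E=\sum_{(x,y)\in E}f(x)f(y)$. For instance, $Q_c(f)$ is a strand sum. Two
shifts are \emph{related} if their sum or difference is $a\tau$ with $|a|\le2A$.

\begin{lemma}\label{moment}
Let $E_1,\ldots,E_k$ be strands, $k\le6$. Then
$$0\le\E[X_{E_1}\cdots X_{E_k}]\lesssim\max_{\Pi}\prod_{B\in\Pi}\min_{i\in B}|E_i|.$$
Here $\Pi$ runs over the partitions of $\{1,\ldots,k\}$ without singletons in
which every part of size two corresponds to related shifts.
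\end{lemma}

\begin{proof}
The expectation counts the choices of one pair from each strand that cover
every chain an even number of times. Join two chosen pairs if they touch a
common chain. The connected components form a partition of the stated kind. Any
one pair of a component determines the others up to $\lesssim1$ choices.
\end{proof}

We also use the hypercontractive inequality~\cite[Theorem~9.21]{RO14}: a
polynomial $Z$ of degree at most $k$ in independent uniform signs satisfies
$\|Z\|_q\le(q-1)^{k/2}\|Z\|_2$ for $q\ge2$. Take $q=\log m$ and apply Markov's
inequality. It follows that any $m^{O(1)}$ given polynomials of degree at
most~$6$ simultaneously satisfy $Z\lesssim\|Z\|_2$ with probability tending
to~$1$. In particular, this gives $X_E\lesssim m$ for strand sums.

\begin{proposition}\label{background}
There is a background $f'$ such that $Q_c(f')\lesssim m^{1/2+1/128}$ if
$d_c\ne0$, and $Q_c(f')\lesssim m$ if $d_c=0$.
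\end{proposition}

\begin{proof}
By~\eqref{fewlines} we can successively choose six boxes of side $M^{1-o(1)}$
so that no line meets two of them. Let $\Omega_s$ be the set of free cells with
position in the $s$-th box. For the random background $f$ and $x\in\Omega_s$,
define vectors $b_x$ and $\tilde b_x$ by
$$b_{x,c}=-2f(x)\sum_{y:\,xy\in c}f(y),\qquad
\tilde b_{x,c}=-2f(x)\sum_{y\text{ free}:\ xy\in c}f(y).$$
Changing the signs on a subset of $\Omega_s$ with indicator $\xi$ adds
$\sum_x\xi_xb_x+\rho^s$ to $Q(f)$, where
$$\rho^s_c=4\sum_{xy\in c}\xi_x\xi_yf(x)f(y).$$
The effects for different $s$ simply add, as no edge joins different
sets~$\Omega_s$.

Write $\sum_{x\in\Omega_s}b_x\tilde b_x^{\,t}=D_s+Y_s$, where $D_s$ collects the
terms in which both factors use the same cell~$y$. The matrix $D_s$ is
diagonal and does not depend on the random signs. Its diagonal entries are
$m^{2-o(1)}$, because few cells are not free. The $(c,c')$-entry of $Y_s/4$ is a
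sum of at most four strand sums with shifts $\pm d_c\pm d_{c'}$. Put
$$e^0=Q(f),\qquad z=D_1^{-1}e^0,\qquad
\mu(x)=2\sum_c z_c\sum_{y\text{ free}:\ xy\in c}f(y).$$

\smallskip
\emph{Choice of $f$.} We claim that $f$ can be chosen so that the following
estimates hold for all $s$ and all classes.
\begin{enumerate}
\item[(i)] All entries of $e^0$, $Y_s$, and $\sum_{x\in\Omega_s}b_x$ are
$\lesssim m$. In particular, $z_c\lesssim m^{-1}$.
\item[(ii)] $\sum_{x\in\Omega_s}(u\cdot b_x)^2\lesssim m^2|u|^2$ for every
vector~$u$, where $|u|$ is the Euclidean norm.
\item[(iii)] $\tilde b_x\cdot z\lesssim m^{-1/2}$ for $x\in\Omega_1$.
\item[(iv)] $(Y_1z)_c\lesssim m^{1/2}$ if $d_c\ne0$.
\item[(v)] If $d_c\neq0$, the sums of $f(x)f(y)$, of $f(x)\mu(y)+\mu(x)f(y)$,
and of $\mu(x)\mu(y)$ over the edges $xy\in c$ inside $\Omega_1$ are
$\lesssim m$, $\lesssim m$, and $\lesssim m^{1/2}$, respectively.
\end{enumerate}

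Claim (i) is the bound on strand sums. For (ii), the $(c,c')$-entry of the
symmetric matrix $\sum b_xb_x^t$ is $\lesssim m^2$. It is $\lesssim m$ unless
$d_c$ and $d_{c'}$ are related. Thus its absolute row sums, and hence its
eigenvalues, are $\lesssim m^2$.

For (iii), note that $\tilde b_{x,c}$ is $-2$ times a sum of at most two
strand sums with one term each. By Lemma~\ref{moment},
$\E[\tilde b_{x,c}\tilde b_{x,c'}e^0_ce^0_{c'}]$ is $\lesssim m^2$ if $d_c$ and
$d_{c'}$ are related, and $\lesssim1$ otherwise. So the second moment of
$\tilde b_x\cdot z$ is $\lesssim m^{-4}(m^3+m^2)$.

For (iv), fix $d\in\Lambda\setminus\{0\}$. Let $|\gamma_{c'}|\le1$ be constants
and let $X_{c'}$ be strand sums with shifts $\pm d\pm d_{c'}$. We show that
\begin{equation}\label{fourth}
\E\Big(\sum_{c'}\gamma_{c'}e^0_{c'}X_{c'}\Big)^2\lesssim m^5.
\end{equation}
Expand the square as a sum over $(c',c'')$ and apply Lemma~\ref{moment}.
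Partitions with one part contribute $\lesssim m^4$ in total. Those with two
parts contribute $\lesssim m^4$ for each pair $(c',c'')$ that admits one. If a
factor belonging to $c'$ is paired with one belonging to $c''$, then $c'$
determines $c''$ up to $\lesssim1$ choices. Otherwise $d_{c'}$ is related to
$\pm d\pm d_{c'}$. By~\eqref{tau} this forces $2d_{c'}=\pm d+a\tau$ with
$|a|\le2A$, which leaves $\lesssim1$ choices for~$c'$. In both cases there are
$\lesssim m$ pairs. This proves~\eqref{fourth}, and (iv) follows.

The first sum in (v) is a strand sum. In the second, the coefficient of
$z_{c'}$ is $\lesssim m^2$ for $c'=c$. For $c'\ne c$ it is a combination of
boundedly many strand sums, so it is $\lesssim m$. The second sum is therefore
$\lesssim m$. The third sum consists of terms $4z_{c'}z_{c''}f(x')f(y')$ with
$xx'\in c'$, $yy'\in c''$, and $x',y'$ free. The terms with $x'=y'$ have
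$d_{c''}=\pm d_c\pm d_{c'}$. They form $\lesssim1$ sums as in~\eqref{fourth},
each multiplied by a factor $\lesssim m^{-2}$. The other terms form $\lesssim m^2$
products $e^0_{c'}e^0_{c''}X$ with coefficients $\lesssim m^{-4}$, where $X$ is a
strand sum. Their second moment is a sum over $\lesssim m^4$ quadruples of
classes. A partition with at most two parts gives $\lesssim m^4$. A partition
with three parts gives $\lesssim m^6$, but it must pair two of the four
factors~$e^0$, so it occurs for only $\lesssim m^3$ quadruples. The second
moment is thus $\lesssim m^{-8}m^9=m$. This proves (v). We now fix $f$
satisfying (i)--(v).

\smallskip
\emph{Six corrections.} For $s=1,\ldots,6$ we construct vectors $e^s$ and numbers
$T_s=m^{-1+2^{-s}+o(1)}$ such that
\begin{equation}\label{bias}
|\tilde b_x\cdot D_s^{-1}e^{s-1}|\le T_s\qquad\text{for } x\in\Omega_s.
\end{equation}
For $s=1$ this is possible by~(iii). Given~\eqref{bias}, change the sign of each
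$x\in\Omega_s$ independently with probability
$$p_x=T_s-\tilde b_x\cdot D_s^{-1}e^{s-1}\in[0,2T_s].$$
Let $\xi$ be the indicator of the changed cells and put
$e^s=\sum_x(\xi_x-p_x)b_x$.

For a fixed vector $u$, the independent terms of $u\cdot e^s$ are
$\lesssim m^{1/2}|u|$. By~(ii) their total variance is $\lesssim T_sm^2|u|^2$.
Bernstein's inequality gives, with probability tending to~$1$,
\begin{equation}\label{noise}
u\cdot e^s\lesssim m\,T_s^{1/2}|u|
\end{equation}
for any $m^{O(1)}$ prescribed vectors~$u$. For $s<6$ we apply this to the
vectors $D_{s+1}^{-1}\tilde b_x$, which have norm $\lesssim m^{-3/2}$. This gives
\eqref{bias} for $s+1$. We also apply it to the rows of $Y_{s+1}D_{s+1}^{-1}$,
which have norm $\lesssim m^{-1/2}$. This shows that the entries of
$Y_{s+1}D_{s+1}^{-1}e^s$ are $\lesssim m^{1/2}$. For $s=6$ we
apply~\eqref{noise} to the coordinate vectors and get
$e^6_c\lesssim m^{1/2+1/128}$.

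Each class is a union of three matchings, and the terms of $\rho_c^s$ are
independent on a matching. By Bernstein's inequality we may also assume that
$\rho^s_c$ differs from its expectation by $\lesssim mT_s\lesssim m^{1/2}$. The
expectation is $\lesssim m^2T_s^2$, which is $\lesssim m^{1/2}$ for $s\ge2$ and
$\lesssim m$ for $s=1$. For $s=1$ we have $p_xf(x)=T_1f(x)+\mu(x)$, so (v)
improves the bound to $m^{1/2}$ when $d_c\ne0$.

Fix outcomes with these properties, one step at a time, and let $f'$ be the
resulting background. By the definition of $p_x$,
$$\sum_{x\in\Omega_s}\xi_xb_x
=e^s-e^{s-1}+T_s\sum_{x\in\Omega_s}b_x-Y_sD_s^{-1}e^{s-1}.$$
Summing over $s$ gives
$$Q(f')=e^6+\sum_{s=1}^6\Big(T_s\sum_{x\in\Omega_s}b_x
-Y_sD_s^{-1}e^{s-1}+\rho^s\Big).$$
If $d_c\ne0$, the $c$-th component of every term in parentheses is
$\lesssim m^{1/2}$. If $d_c=0$ it is $\lesssim m$, using (i) in place of~(iv).
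\end{proof}

\begin{proof}[Proof of Theorem~\ref{corr}]
Take $f'$ from Proposition~\ref{background} and complete it to $F$ as in
Lemma~\ref{twin}, with arbitrary signs $h_C$. For each $\alpha$, the product of
all values $F(g,\alpha)$ does not depend on the~$h_C$. Change at most one free
cell of $f'$ for each $\alpha$ so that all these products are~$1$. This
changes each $Q_c(f')$ by at most~$8$.

Now every class has an even number of edges with $F(x)F(y)=-1$. Hence
$Q_c(F)\equiv m^2\equiv\theta_c\pmod4$. By Lemma~\ref{twin},
$e=(\theta-Q(f'))/2$ is an integer vector congruent to $\sum_CQ(1_C)$
modulo~$2$. Since $1/128<0.01$, it satisfies the bounds in
Proposition~\ref{absorber}(c). Choose the $h_C$ with $\sum_CQ(h_C)=e$. Then
$Q(F)=\theta$, and $f_\alpha(g)=F(g,\alpha)$ are the required functions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKRS25}
A.~Bahmanian, V.~Kr\v{c}adinac, L.~Reli\'{c}, S.~Suda, \emph{Three-dimensional
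symmetric designs of propriety~$3$}, preprint, 2025.

\bibitem{BS26a}
A.~Bahmanian, S.~Suda, \emph{Hadamard hypercubes}, preprint, 2026,
arXiv:2605.16722.

\bibitem{BS26b}
A.~Bahmanian, S.~Suda, \emph{A Hadamard cube of order $22$}, preprint, 2026,
arXiv:2610.01065.

\bibitem{JB95}
J.~Bierbrauer, \emph{Bounds on orthogonal arrays and resilient functions},
J.\ Combin.\ Des.\ \textbf{3} (1995), 179--183.

\bibitem{CW72}
J.~Cooper, J.~Wallis, \emph{A construction for Hadamard arrays},
Bull.\ Austral.\ Math.\ Soc.\ \textbf{7} (1972), 269--277.

\bibitem{dL90}
W.~de~Launey, \emph{On the construction of $n$-dimensional designs from
$2$-dimensional designs}, Australas.\ J.\ Combin.\ \textbf{1} (1990), 67--81.

\bibitem{JF92}
J.~Friedman, \emph{On the bit extraction problem}, Proc.\ 33rd IEEE Symposium on
Foundations of Computer Science, 1992, 314--319.

\bibitem{MG61}
M.~J.~E.~Golay, \emph{Complementary series}, IRE Trans.\ Inform.\ Theory
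\textbf{7} (1961), 82--87.

\bibitem{PK14}
P.~Keevash, \emph{The existence of designs}, preprint, 2014, arXiv:1401.3665.

\bibitem{KPT23}
V.~Kr\v{c}adinac, M.~O.~Pav\v{c}evi\'{c}, K.~Tabak, \emph{Three-dimensional
Hadamard matrices of Paley type}, Finite Fields Appl.\ \textbf{92} (2023), 102306.

\bibitem{KPT25}
V.~Kr\v{c}adinac, M.~O.~Pav\v{c}evi\'{c}, K.~Tabak, \emph{Cubes of symmetric
designs}, Ars Math.\ Contemp.\ \textbf{25} (2025), \#P1.10.

\bibitem{RO14}
R.~O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press,
2014.

\bibitem{JS76}
J.~Seberry Wallis, \emph{On the existence of Hadamard matrices},
J.\ Combin.\ Theory Ser.~A \textbf{21} (1976), 188--195.

\bibitem{PS79}
P.~J.~Shlichta, \emph{Higher dimensional Hadamard matrices}, IEEE Trans.\
Inform.\ Theory \textbf{25} (1979), 566--572.

\bibitem{YY86}
Y.~X.~Yang, \emph{The proofs of some conjectures on higher dimensional Hadamard
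matrices}, Kexue Tongbao \textbf{31} (1986), 1662--1667.

\bibitem{YNX10}
Y.~X.~Yang, X.~X.~Niu, C.~Q.~Xu, \emph{Theory and applications of
higher-dimensional Hadamard matrices}, 2nd ed., CRC Press, 2010.

\end{thebibliography}

\end{document}
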